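# A short proof of Agol's virtual fibering criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Agol's theorem that every nonzero cohomology class of an irreducible 3-manifold with zero Euler characteristic and RFRS fundamental group becomes a limit of fibered classes in a finite cover. The proof uses only classical cut-and-paste topology. It needs no sutured manifolds, branched surfaces, taut foliations or $L^2$-invariants, and it specifies the cover in advance.

## 1. Introduction

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold with $\chi(M)=0$. The group $G=\pi_1M$ is *RFRS* if it has a chain $G=G_0\ge G_1\ge\cdots$ of finite-index normal subgroups with
$$\bigcap_i G_i=\{1\},\qquad G_{i+1}\supseteq\ker\big(G_i\to H_1(G_i;\mathbb Q)\big).$$
Let $M_i$ be the cover corresponding to $G_i$. A cohomology class is *fibered* if it is a positive rational multiple of the class of a fibration over $S^1$.

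Fix a simplicial triangulation of $M$ and lift it to all covers. The *marked points* are the vertices and the barycentres of the triangles, so each tetrahedron contains eight. Let $\Gamma(M)$ be the finite graph on the marked points that has one edge for each tetrahedron and each pair of marked points in it. Map $\Gamma(M)$ to $M$ by straight segments. A *circuit* is an embedded cycle in a graph.

**Theorem 1.** *Suppose $G$ is RFRS. Choose $n$ so that none of the finitely many circuits of $\Gamma(M)$ represents a nontrivial element of $G_{n+1}$, and let $p\colon M_n\to M$ be the covering. Then $p^*f$ is a limit of fibered classes for every nonzero $f\in H^1(M;\mathbb R)$.*

**Corollary 2** (Agol [A, Theorem 5.1]). *If, moreover, $f$ is rational and not fibered, then $p^*f$ lies in the boundary of the cone over a fibered face of the Thurston norm ball of $M_n$.*

A nontrivial RFRS group has $H_1(G;\mathbb Q)\ne0$, so $M_n$ fibers whenever $G\ne\{1\}$. If $G$ is only virtually RFRS, apply these statements to a finite cover.

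### Previous proofs

- Agol [A] alternately perturbs a class and lifts it to the next cover, and shows that a complexity of its guts decreases. He relies on the theory of least-weight taut faces and branched surfaces of Oertel [O] and Tollefson–Wang [TW]. He also uses Tollefson's theorem [To] that least-weight taut surfaces lift to least-weight taut surfaces.
- Friedl and Kitayama [FK] carry out the same strategy with sutured manifolds. They use Gabai's complexity for sutured manifolds and his theorem that the Thurston norm is multiplicative under finite covers [G].
- Kielak [K] proved a much more general fibering theorem for RFRS groups, and Okun and Schreve [OS] simplified his proof. This route uses the Linnell skew field and Novikov homology. To reach 3-manifolds it uses the vanishing of their $L^2$-Betti numbers, which Lott and Lück [LL] obtain from geometrization.

That one cover serves all classes was deduced from Agol's theorem in [FV, Corollary 5.2]. We are not aware of an earlier explicit choice of $n$.

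### What is new

We keep Agol's idea of successive perturbations. Three changes remove the supporting machinery.

1. **The guts are a subgraph of $\Gamma$.** A circuit that survives all the perturbations projects to a circuit of the fixed graph $\Gamma(M)$. Hence no complexity is needed, and the cover can be chosen first.
2. **All surfaces live in that one cover.** The guts of a class inherit its symmetries and so descend to the intermediate covers. We never need to know that tautness or least weight lifts.
3. **Perturbation is handled by counting.** Lemma 5 replaces the polyhedral theory of least-weight taut surfaces.

Several ideas are borrowed. Minimizing first $-\chi$ and then weight comes from [O, To, TW]. Lemma 4 is a version of the additivity results in those papers, and its proof uses disc exchanges in the manner of Jaco and Oertel [JO]. Lemma 6 is an $I$-bundle argument of Kneser–Haken type. Guts that depend only on the class appear in [A, AZ]. We prove all these lemmas here.

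Theorem 1 uses only the classical facts (F1)–(F3) below and the irreducibility of covers of Haken manifolds. The fibering theorems of Stallings and Thurston enter only in passing from Theorem 1 to Corollary 2. For closed $M$, everything below concerning $\partial N$ can be skipped.

## 2. Optimal surfaces

In Sections 2 and 3, $N$ is a compact, connected, oriented, irreducible, triangulated 3-manifold whose boundary is a possibly empty union of incompressible tori. We identify $H^1(N;\mathbb Z)$ with $H_2(N,\partial N;\mathbb Z)$.

A *surface in $N$* is compact, oriented, properly embedded, in general position with the triangulation, and **has no sphere or disc components**. It may be empty. It is *normal* if it meets each tetrahedron in the usual triangles and quadrilaterals. We use three classical facts.

**(F1)** Singular spheres, and singular discs with boundary in $\partial N$, are zero in $H_2(N,\partial N)$. This follows from the sphere and loop theorems [H, Chapter 4]. In particular, every class is represented by a surface.

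**(F2)** The components of an incompressible, $\partial$-incompressible surface $S$ are $\pi_1$-injective. A properly embedded arc in $S$ that is homotopic rel endpoints into $\partial N$ cuts off a disc from $S$. This is the loop theorem, applied in $N$ and in its double.

**(F3)** An incompressible, $\partial$-incompressible surface can be isotoped to a normal one without increasing its number of points on any edge. This is Haken's normalization procedure [M, §3.3], no move of which creates a point on an edge.

Let $L$ be the number of edges of $N$. The *weight* $w(S)$ is the number of points of $S$ on interior edges plus $L$ times the number on boundary edges. The *cost* of $S$ is
$$c(S)=(-\chi(S),\,w(S))\in\mathbb Z_{\ge0}^2 .$$
Order $\mathbb Z^2$ lexicographically, and let $c(\phi)$ be the least cost of a surface in the class $\phi$. Call $S$ *optimal* if it is normal and $c(S)=c([S])$.

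**Lemma 3.**

(a) *If $c(U)=c([U])$, then some optimal surface in the class $[U]$ has the same number of points as $U$ on every edge.*

(b) *An optimal surface $S$ is incompressible and $\partial$-incompressible, and no nonempty union of its components is null-homologous.*

(c) *An optimal surface $S$ cuts each boundary torus that it meets into annuli. Every segment of a boundary edge between consecutive points of $S$ joins the two sides of one of these annuli.*

*Proof.* Let $c(U)=c([U])$. A null-homologous union of components of $U$ has cost $(0,0)$, since otherwise deleting it would lower the cost. So we may delete all null-homologous components without changing any edge count. If $U$ is normal, there is no such nonempty union, since every component has positive weight.

Suppose a remaining component $U_0$ could be compressed or $\partial$-compressed. Do so, and discard spheres and discs. What is left of $U_0$ is nonempty, because $[U_0]\ne0$, and it has larger Euler characteristic than $U_0$. This lowers the cost, a contradiction. Thus (b) holds, and (F3) gives (a), since no edge count can drop.

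For (c), the curves of $\partial S$ are essential by (F2), which gives the annuli. A segment with both ends on one side of its annulus cuts off a disc $B\subset\partial N$. Push $S$ across $B$ within a thin collar of $\partial N$. This removes at least two points on boundary edges and adds none. It adds one point for each end of an interior edge in $B$, hence fewer than $2L$ points. The weight drops, a contradiction. ∎

**Lemma 4** (Addition). *Let $S$ and $T$ be optimal surfaces in the classes $\phi$ and $\psi$.*

(a) *Some surface in the class $\phi+\psi$ has cost $c(\phi)+c(\psi)$. In particular $c(\phi+\psi)\le c(\phi)+c(\psi)$.*

(b) *If equality holds, then some optimal surface in the class $\phi+\psi$ has exactly the normal disc types that occur in $S$ or in $T$.*

*Proof.* (a) Make $S$ and $T$ transverse by a normal isotopy, with $S\cap T$ missing the edges. By (F2), a circle or arc of $S\cap T$ cuts off a disc in $S$ if and only if it does so in $T$. Call such a component *trivial*. Since no component of $S$ or $T$ is a sphere or disc, the discs cut off are unique, and those in one surface are nested or disjoint.

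We first remove the trivial intersections. Cut $S$ and $T$ along all of them. Call a piece *inner* if it lies in one of the discs, and *outer* otherwise. An inner piece is one of the discs with some subdiscs removed. Its *rim* is the cut that bounds this disc. All its other cuts, and all cuts of outer pieces, are *holes*.

Each trivial intersection is a hole and a rim in $S$, and also a hole and a rim in $T$. Reglue each hole to the rim from the other surface, and push the two resulting sheets apart.

Start from the outer pieces of $S$ and follow these gluings from hole to rim. An inner piece has only one rim, so no piece is reached twice. The process therefore stops, having filled each hole of an outer piece with a disc. Call the result $S'$, and define $T'$ in the same way. Both are embedded, and they share no piece.

The surface $S'$ is obtained from $S$ by replacing discs with discs. So it is homeomorphic to $S$ and, with the orientation of the outer pieces, homologous to $S$ by (F1). Hence $w(S')\ge w(S)$, and likewise $w(T')\ge w(T)$. It follows that any unused pieces miss the edges. Thus $S'\cup T'$ meets the edges in the same points as $S\cup T$.

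The components of $S'\cap T'$ are the nontrivial components of $S\cap T$. They lie in outer pieces and cut off no discs in $S'$ or $T'$. Let $U$ be the oriented cut-and-paste sum of $S'$ and $T'$. It is assembled from the pieces $P$ into which $S'\cap T'$ cuts $S'$ and $T'$. If $P$ has $a(P)$ cut arcs in its boundary, it contributes $\chi(P)-a(P)/2$ to the Euler characteristic of its component of $U$. This is positive only if $P$ is a sphere or a disc with $a(P)\le1$, and neither occurs. So $U$ has no sphere or disc components, and
$$[U]=\phi+\psi,\qquad \chi(U)=\chi(S)+\chi(T),\qquad |U\cap e|=|S\cap e|+|T\cap e|\ \text{ for every edge }e .$$

(b) By Lemma 3(a) we may take $U$ to be optimal, with the same edge counts. In a tetrahedron, count the points on each of the three pairs of opposite edges. A triangle contributes $(1,1,1)$, and the three quadrilateral types contribute $(0,2,2)$, $(2,0,2)$ and $(2,2,0)$. So for a normal surface the largest of the three counts is attained at least twice.

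If $S$ and $T$ had different quadrilateral types in some tetrahedron, the largest count for $U$ would be attained only once. Hence in each tetrahedron their discs can be made disjoint. A disjoint family of normal discs is determined up to normal isotopy by its edge counts, so the discs of $U$ are those of $S$ together with those of $T$. ∎

**Lemma 5** (Perturbation). *Let $\phi,\psi\in H^1(N;\mathbb Z)$. Then*

(a) *$c(k\phi)=k\,c(\phi)$ for all $k\ge1$;*

(b) *$c((k+1)\phi+\psi)=c(\phi)+c(k\phi+\psi)$ for all sufficiently large $k$.*

*Proof.* As Thurston observed [Th], a surface in the class $k\phi$ is a disjoint union of $k$ surfaces in the class $\phi$. Indeed, it is the preimage of a regular value of a map $N\to S^1$, and this map lifts to the $k$-fold cover of $S^1$. Together with Lemma 4(a), this proves (a).

For (b), put
$$(a_k,b_k)=c(k\phi+\psi)+c(-\psi)-k\,c(\phi)\in\mathbb Z^2 .$$
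By Lemma 4(a) this sequence is lexicographically non-increasing. We must show that it is eventually constant.

Write $c(\phi)=(x,y)$. Lemma 4(a) gives a surface in the class $k\phi$ of cost $(kx+a_k,\ ky+b_k)$. Split it into $k$ surfaces in the class $\phi$. Each has $-\chi\ge x$. So $a_k\ge0$, and at most $a_k$ of them have $-\chi>x$. Each of the others has weight at least $y$. Hence $ky+b_k\ge(k-a_k)y$, that is, $b_k\ge-a_ky$.

Thus $a_k$ is eventually constant, and from then on $b_k$ is non-increasing and bounded below. ∎

## 3. The guts graph

A normal surface $S$ cuts each triangle of $N$ into corner regions, *strips* between consecutive parallel arcs, and one central region. By a normal isotopy we arrange that the barycentre lies in the central region. Then **every region other than a strip contains a marked point.**

In this position, the way a normal disc separates the marked points of a tetrahedron $abcd$ depends only on its type. A triangle at $a$ separates $a$ from the other seven. A quadrilateral between $ab$ and $cd$ separates $a$, $b$ and the barycentres of $abc$ and $abd$ from the other four.

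Let $Z(S)\subseteq\Gamma(N)$ consist of all the vertices, and of those edges whose endpoints are separated by no disc of $S$ in the tetrahedron of that edge. It depends only on the set of disc types of $S$. An edge in a tetrahedron $\Delta$ belongs to $Z(S)$ exactly when its endpoints lie in the same component of $\Delta\setminus S$. In particular, closed paths in $Z(S)$ can be homotoped off $S$.

**Lemma 6.** *Let $S$ be a nonempty optimal surface. If every circuit of $Z(S)$ is null-homotopic in $N$, then $[S]$ is fibered.*

*Proof.* The fundamental group of a graph is generated by conjugates of circuits, so every closed path in $Z(S)$ is null-homotopic in $N$.

Let $X$ be $N$ minus a thin open product neighbourhood of $S$, and let $F\subset\partial X$ consist of the two resulting copies of $S$. Consider the union in $X$ of all the strips and all the annuli of Lemma 3(c). By that lemma, it is an $I$-bundle over a graph, with the edge segments as fibres. Its regular neighbourhood $W\subset X$ is an $I$-bundle over a compact 2-manifold, with $\partial I$-bundle $W\cap F$. The frontier of $W$ in $X$ consists of vertical annuli disjoint from $\partial N$.

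*Step 1: loops in $F\setminus W$ are null-homotopic.* Put such a loop in general position. Wherever it crosses a triangle, the adjacent region of that triangle in $X$ is not a strip, so we can choose a marked point in that region. Between two consecutive crossings the loop runs in a tetrahedron $\Delta$, and the two chosen points lie in the same component of $\Delta\setminus S$. Hence the loop is homotopic to a closed path in $Z(S)$. It is therefore null-homotopic in $N$, and in $F$ by (F2).

*Step 2: each component of $X$ is an $I$-bundle.* By Step 1, every frontier circle of $W\cap F$ in $F$ bounds a disc in $F$. Remove the interiors of the maximal such discs from a component $F_0$ of $F$. What remains is connected, has no frontier circle in its interior, and carries a loop essential in $N$. By Step 1 it is a component of $W\cap F$. Call components of this kind *large*. All other components of $W\cap F$ lie in discs.

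Let $W_0$ be the component of $W$ containing the large part of $F_0$. If $W_0\cap F$ has a second component, that component is homotopic to the first and so is also large. Therefore the two boundary circles of any frontier annulus $A$ of $W_0$ bound disjoint discs $D,D'\subset F$ whose interiors miss $W_0$.

The sphere $D\cup A\cup D'$ bounds a ball in $N$. The interior of $W_0$ and the components of the removed neighbourhood of $S$ miss this sphere and carry essential loops, so they lie outside the ball. Thus the ball lies in $X$ and meets $W_0$ exactly in $A$. Extend the $I$-bundle structure over it as $D^2\times I$.

Doing this for every $A$ gives an $I$-bundle with empty frontier in $X$. It is the whole component of $X$ containing $F_0$, and its $\partial I$-bundle is its intersection with $F$. Every component of $X$ arises in this way, because $N$ is connected and $S$ is nonempty.

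*Step 3: orientations.* If one of these $I$-bundles were twisted, a component of $S$ would be null-homologous. If one were a product with $S$ co-oriented inwards at both ends, or outwards at both ends, a union of two components of $S$ would be null-homologous. Lemma 3(b) excludes both cases. So $N$ is a cyclic chain of products, and $S$ is a union of coherently oriented fibres of a fibration over $S^1$. ∎

Define the *guts* of a class $\phi\in H^1(N;\mathbb Z)$ by
$$Z(\phi)=\bigcap\{Z(S): S\text{ optimal},\ [S]=\phi\}\ \subseteq\ \Gamma(N).$$
The proof of Theorem 1 uses only the following four properties.

**Proposition 7.** *Let $\phi,\psi\in H^1(N;\mathbb Z)$.*

1. *Every orientation-preserving simplicial automorphism of $N$ that fixes $\phi$ preserves $Z(\phi)$.*
2. *The class $\phi$ vanishes on every closed path in $Z(\phi)$.*
3. *$Z(k\phi+\psi)\subseteq Z(\phi)$ for all sufficiently large $k$.*
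4. *If $\phi\neq0$ and every circuit of $Z(\phi)$ is null-homotopic in $N$, then $\phi$ is fibered.*

*Proof.* (1) Such an automorphism permutes the optimal surfaces in the class $\phi$.

(2) Such a path can be homotoped off a surface dual to $\phi$.

(3) Take $k$ large enough for Lemma 5(b). For every optimal $S$ in the class $\phi$, Lemma 4(b) gives an optimal surface in the class $(k+1)\phi+\psi$ containing all disc types of $S$. Hence $Z((k+1)\phi+\psi)\subseteq Z(S)$ for every such $S$.

(4) Since $\Gamma(N)$ is finite, $Z(\phi)=Z(S_1)\cap\dots\cap Z(S_m)$ for some optimal surfaces $S_1,\dots,S_m$ in the class $\phi$. By Lemma 5(a) and repeated use of Lemma 4(b), there is an optimal $S$ in the class $m\phi$ with $Z(S)=Z(\phi)$. Apply Lemma 6. ∎

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* By density and scaling we may assume that $f$ is integral.

Since $M$ is irreducible and not a ball, $\partial M$ contains no sphere. As $\chi(\partial M)=2\chi(M)=0$, it consists of tori. If one of them is compressible, then $M$ and $M_n$ are solid tori and $p^*f$ is fibered. So assume that they are incompressible. Since $f\ne0$, the manifold $M$ is Haken. Its universal cover has interior $\mathbb R^3$ [W, Theorem 8.1], so its finite covers are irreducible. Thus Sections 2 and 3 apply to $N=M_n$.

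Write $\Gamma_i=\Gamma(M_i)$. The covering $\Gamma_{i+1}\to\Gamma_i$ is the pull-back of $M_{i+1}\to M_i$. For $i\le n$, regard $H^1(M_i;\mathbb Z)$ as a subgroup of $H^1(N;\mathbb Z)$. All guts are taken in $N$.

For $i=0,\dots,n$, choose $\psi_i\in H^1(M_i;\mathbb Z)$ that is nonzero on every circuit of $\Gamma_i$ having nonzero class in $H_1(M_i;\mathbb Q)$. This only requires avoiding finitely many hyperplanes. Put
$$\phi_{-1}=f,\qquad \phi_i=k_i\phi_{i-1}+\psi_i\in H^1(M_i;\mathbb Z),$$
where the positive integers $k_0,\dots,k_n$ are chosen in turn, using Proposition 7(3), so that
$$Z(\phi_i)\subseteq Z(\phi_{i-1}).$$
We may take $k_0$ as large as we like. The $\psi_i$ are fixed, so $\phi_n/(k_0\cdots k_n)\to p^*f$ as $k_0\to\infty$. In particular $\phi_n\ne0$ for large $k_0$, and it suffices to show that $\phi_n$ is then fibered.

Let $Z_i\subseteq\Gamma_i$ be the image of $Z(\phi_i)$. Then $Z_{i+1}$ maps into $Z_i$. By Proposition 7(1), applied to the deck group of the regular cover $N\to M_i$, the graph $Z(\phi_i)$ is the full preimage of $Z_i$.

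Let $\gamma$ be a circuit of $Z_i$. A power of $\gamma$ lifts to a closed path in $Z(\phi_i)\subseteq Z(\phi_{i-1})$. By Proposition 7(2), both $\phi_i$ and $\phi_{i-1}$ vanish on this path, so $\psi_i(\gamma)=0$. By the choice of $\psi_i$, the circuit $\gamma$ is zero in $H_1(M_i;\mathbb Q)$. Circuits generate the first homology of a graph, so the RFRS condition gives:
$$\text{every closed path in }Z_i\text{ represents an element of }G_{i+1}.\tag{$*$}$$

For $i<n$, $(*)$ says that the covering $\Gamma_{i+1}\to\Gamma_i$ is trivial over each component of $Z_i$. It is therefore injective on each component of $Z_{i+1}$. Composing these maps, we find that each component of $Z_n$ embeds in $\Gamma_0=\Gamma(M)$.

So every circuit of $Z_n=Z(\phi_n)$ projects to a circuit of $\Gamma(M)$. By $(*)$ it represents an element of $G_{n+1}$, and this element is trivial by the choice of $n$. Proposition 7(4) shows that $\phi_n$ is fibered. ∎

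*Proof of Corollary 2.* By Stallings [S], a nonzero rational class on $M$ or $M_n$ is fibered if and only if its kernel is finitely generated. Since $\ker p^*f$ has finite index in $\ker f$, the class $p^*f$ is not fibered.

By Theorem 1, $M_n$ fibers. Its fibres have negative Euler characteristic, since otherwise $\pi_1M_n$ would be polycyclic and all its subgroups would be finitely generated. By Thurston [Th], the fibered classes of $M_n$ are then exactly the rational points in the open cones over finitely many top-dimensional faces of the norm ball. By Theorem 1, $p^*f$ lies in the closure of one of these cones. Being rational and not fibered, it lies in the boundary of that cone. ∎
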